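\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\vU}{\mathcal{U}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Fr}{\operatorname{Free}}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Omnipresent arcs without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the omnipresent arcs of an arbitrary infinite-type surface in terms of its space of ends, and we determine exactly when they span a connected hyperbolic graph of infinite diameter. This removes the stability hypothesis from the work of Fanoni, Ghaswala and McLeay. As part of the proof, we decide connectivity, boundedness and hyperbolicity for every graph of 2-ended arcs defined by prescribing which pairs of ends may be joined.
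\end{abstract}

\maketitle

\section{Introduction}

Some surfaces can be cut along an essential separating arc so that one of the two pieces is homeomorphic to the whole. Fanoni, Ghaswala and McLeay \cite{FGM} showed that these are precisely the surfaces of infinite type. They call such a piece a \emph{one-cut homeomorphic subsurface}, and they call an arc between two distinct ends \emph{omnipresent} if it cannot be homotoped off any of these pieces. The omnipresent arcs of $\Sigma$ span a subgraph $\Omega(\Sigma)$ of the arc graph, and the mapping class group acts on it.

Assuming that every end of $\Sigma$ is stable, they prove two theorems \cite[Theorems B and C]{FGM}. First, an arc is omnipresent exactly when both its ends have finite mapping class group orbit. Second, if there are at least three such ends, then $\Omega(\Sigma)$ is connected and uniformly hyperbolic, and the action has unbounded orbits. They also show that the first statement can fail on unstable surfaces. The aim of this article is to treat all infinite-type surfaces.

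Write $E$ for the space of ends of $\Sigma$ and $\vF$ for the set of finite-orbit ends. Homeomorphisms between sets of ends are always required to send planar ends to planar ends and nonplanar ends to nonplanar ends. Our answer depends on the following sets.
\begin{itemize}
\item $D$ is the set of ends lying outside some clopen subset of $E$ that is homeomorphic to $E$.
\item For $x\in\vF$, the set $D_x$ consists of $x$ and the ends lying outside some clopen subset of $E\sm\{x\}$ that is homeomorphic to $E\sm\{x\}$.
\end{itemize}
We say that $\Sigma$ is \emph{anchored} if $E$ is covered by $D$ and the interiors of the sets $D_x$, $x\in\vF$. Informally, every end of infinite orbit can be discarded, perhaps together with a sequence of other ends converging to a finite-orbit end $x$, and all ends close to $x$ can be discarded in this way using $x$ itself.

\begin{thmintro}\label{thm:main}
Let $\Sigma$ be any infinite-type surface.
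\begin{enumerate}
\item If $|\vF|\geq3$, then $\Omega(\Sigma)$ is connected and $\delta$-hyperbolic, for a universal constant $\delta$.
\item $\Omega(\Sigma)$ is connected, hyperbolic and of infinite diameter if and only if $\Sigma$ is anchored and $|\vF|\geq3$. In this case $\vF$ is finite and $\MCG(\Sigma)$ acts with unbounded orbits.
\item If $\Sigma$ is not anchored, then $\Omega(\Sigma)$ is non-empty, and it is disconnected or has diameter at most $4$. If $\Sigma$ is anchored and $|\vF|\leq1$, then $\Omega(\Sigma)$ is empty. If $\Sigma$ is anchored and $|\vF|=2$, then $\Omega(\Sigma)$ is disconnected or contains a quasi-isometrically embedded copy of $\ZZ^2$.
\end{enumerate}
\end{thmintro}

The vertices of the graph are described by our second result.

\begin{thmintro}\label{thm:arcs}
Let $\alpha$ be an arc joining distinct ends $e$ and $f$ of an infinite-type surface $\Sigma$.
\begin{enumerate}
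\item $\alpha$ fails to be omnipresent if and only if there are ends $a$ and $b$, with $b$ nonplanar if $a$ is, such that $E\sm\{a\}$ is homeomorphic to a clopen subset of $E\sm\{b\}$ containing neither $e$ nor $f$.
\item If $\Sigma$ is anchored, then $\alpha$ is omnipresent if and only if $e,f\notin D$ and no set $D_x$ contains both $e$ and $f$.
\item If the maximal ends of $\Sigma$ are stable, then $\Sigma$ is anchored, and $\alpha$ is omnipresent if and only if $e,f\in\vF$.
\end{enumerate}
\end{thmintro}

In particular, both theorems of \cite{FGM} hold verbatim for all surfaces that are tame in the sense of Mann and Rafi \cite{MR}. Beyond surfaces with stable maximal ends, new phenomena appear even when $E$ is countable. Example \ref{eg:bounded} has exactly three finite-orbit ends, yet its omnipresent arc graph is bounded. Example \ref{eg:pairs} is anchored and has ends $e,x,y$ such that arcs from $y$ to $e$ and from $y$ to $x$ are omnipresent, while arcs from $e$ to $x$ are not. So omnipresence cannot be tested one end at a time.

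We therefore need to understand more general graphs. Let $R$ be any set of unordered pairs of distinct ends, and let $\vA(\Sigma,R)$ be the subgraph of the arc graph spanned by the arcs whose ends form a pair in $R$. The \emph{continuous chromatic number} $\chi(R)$ is the least $k$ such that $E$ can be partitioned into $k$ clopen sets, none of which contains a pair in $R$. If there is no such partition, $\chi(R)=\infty$. We call $R$ \emph{ray-like} if $\Sigma$ is planar and $R=\{\{p,l\}: l\in L\}$, where $p$ is a puncture and $L$ is dense in $E\sm\{p\}$.

\begin{thmintro}\label{thm:graphs}
Let $\Sigma$ be of infinite type and let $R$ be non-empty. Then $\vA(\Sigma,R)$ is disconnected if and only if some end which is not a puncture belongs to every pair in $R$. If it is connected, the following hold.
\begin{enumerate}
\item If $\chi(R)=\infty$, its diameter is at most $4$.
\item If $\chi(R)<\infty$, some compactly supported mapping class acts on it with positive translation length.
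\item If $\chi(R)\geq3$, it is $\delta$-hyperbolic, for a universal constant $\delta$.
\item If $\chi(R)=2$, it is hyperbolic when $R$ is ray-like, and otherwise it contains a quasi-isometrically embedded copy of $\ZZ^2$.
\end{enumerate}
\end{thmintro}

The link with Theorem \ref{thm:main} is a dichotomy (Theorem \ref{thm:dichotomy}). For the set of pairs joined by omnipresent arcs, $\chi$ equals $\max\{1,|\vF|\}$ if $\Sigma$ is anchored and is infinite otherwise.

\subsection{Other graphs of arcs}
The search for hyperbolic graphs on infinite-type surfaces goes back to Calegari's ray graph, shown to be hyperbolic by Bavard \cite{Bav}, and was continued in \cite{AFP,AV,DFV}. Three earlier results are closest to Theorem \ref{thm:graphs}.

The case where $R$ consists of all pairs in a finite set of at least three ends is \cite[Theorem 6.1]{FGM}. The grand arc graph of Bar-Natan and Verberne \cite{BV}, studied further in \cite{ABV}, corresponds to a complete multipartite relation on the maximal ends. They show that, when there are finitely many parts, it is connected, hyperbolic and unbounded exactly when there are at least three parts or it is the ray graph. This does not decide the geometry of $\Omega(\Sigma)$: they record an observation of Rafi that omnipresent arcs on unstable surfaces need not be grand. Finally, Kopreski \cite{Kop} introduced prescribed arc graphs on compact surfaces, and proved that, apart from sporadic cases, they are hyperbolic if and only if the prescribing relation is not bipartite.

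Theorem \ref{thm:graphs} is an infinite-type counterpart of Kopreski's theorem for loop-free relations, and here the topology of $E$ matters. For instance, if two disjoint sequences of ends $u_n$ and $u'_n$ have the same limit, and $g,g'$ are two further ends, then the pairs $\{g,g'\}$, $\{g,u_n\}$, $\{g',u_n'\}$ form a tree with $\chi=3$. As a by-product, we find all surfaces that carry some invariant, connected, unbounded hyperbolic graph of 2-ended arcs (Corollary \ref{cor:invariant}).

Our proof of hyperbolicity uses the unicorns of Hensel, Przytycki and Webb \cite{HPW}, adapted to infinite intersection as in \cite{FGM}. The additional step is to extract a continuous 2-colouring of $E$ from any triangle of unicorns that fails to be thin.

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:omni} we translate omnipresence into a statement about the space of ends. In Section \ref{sec:anchored} we prove the dichotomy, complete the proof of Theorem \ref{thm:arcs} and give the two examples. Section \ref{sec:graphs} contains the proofs of Theorems \ref{thm:graphs} and \ref{thm:main}.

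\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{FGM} and use the numbering of its arXiv version. Throughout, $\Sigma$ is a connected orientable surface of infinite type without boundary.

\subsection{Surfaces and ends}
The space $E$ is compact, metrisable and totally disconnected, and its nonplanar ends form a closed subset. Every such pair of spaces comes from a surface, and a homeomorphism between the end spaces of two surfaces of equal genus is induced by a homeomorphism of the surfaces \cite{Ric}. A \emph{puncture} is an isolated planar end. A \emph{flare surface} is an unbounded subsurface bounded by one separating curve. Every non-empty proper clopen subset of $E$ is the set of ends of a flare surface \cite[Lemma 2.1]{FGM}.

We write $e\sim f$ if $e$ and $f$ are in the same $\MCG(\Sigma)$-orbit, and \emph{invariant} means $\MCG(\Sigma)$-invariant. An \emph{embedding} of an open subset of $E$ is a homeomorphism onto an open subset of $E$. The image of a clopen set under an embedding is clopen, and we call it a \emph{copy} of that set.

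By \cite[Lemma 4.4]{FGM}, distinct ends $e,f$ satisfy $e\sim f$ if and only if they have disjoint clopen neighbourhoods related by a homeomorphism sending $e$ to $f$. These neighbourhoods can be taken small and then exchanged. This gives two facts that we use constantly.
\begin{enumerate}
\item[(E1)] An embedding sends each end to an end in the same orbit.
\item[(E2)] An injection from a finite subset of $E$ to $E$ that sends each end to an end in the same orbit extends to a homeomorphism of $E$.
\end{enumerate}

\subsection{Arcs and subsurfaces}
Arcs and rays are properly embedded and piecewise smooth, and arcs are considered up to proper homotopy. An arc is \emph{2-ended} if its ends are distinct, and is a \emph{loop} otherwise. We need three results from \cite[Lemmas 3.1, 3.2 and 3.4]{FGM}.
\begin{enumerate}
\item[(A1)] Each end of a 2-ended arc $\alpha$ lies in arbitrarily small flare surfaces $X$ whose boundary meets $\alpha$ once. Note that $X\sm\alpha$ is then connected.
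\item[(A2)] Two 2-ended arcs are in the same $\MCG(\Sigma)$-orbit if and only if their pairs of ends are.
\item[(A3)] Let $S$ be a complementary component of a separating loop based at $b$. Let $C$ be the open set of ends of $\Sigma$ that lie in a flare surface contained in $S$. Then the end space of $S$ is naturally identified with $C\cup\{b\}$. Ends in $C$ are planar in $S$ exactly when they are planar in $\Sigma$, and $b$ is planar in $S$ if it is planar in $\Sigma$.
\end{enumerate}

Fix a complete hyperbolic metric on $\Sigma$, obtained by gluing pairs of pants whose cuffs are cusps or have length one. We use the standard facts that every 2-ended arc, and every essential loop based at a puncture, has a unique geodesic representative, and that these representatives realise geometric intersection numbers. Distinct geodesic arcs are transverse, and they are disjoint near any puncture.

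An end is \emph{accessible} from an open subset of $\Sigma$ if that subset contains a ray converging to it. Two distinct ends accessible from a connected open set are joined by an arc in that set.

By a \emph{tree} we mean a properly embedded connected graph with no circles, made of finitely many compact segments and rays, whose rays converge to pairwise distinct ends. For example, a 2-ended arc is a tree.

\begin{lemma}\label{lem:tree}
If $T\subset\Sigma$ is a tree, then $\Sigma\sm T$ is connected, and any two distinct ends are joined by an arc disjoint from $T$.
\end{lemma}

\begin{proof}
If $T$ separated, the mod $2$ boundary of a complementary component would be a non-zero locally finite cycle in $T$, so it would contain one of the rays. The boundary of a small flare surface around the end of that ray would cross the cycle an odd number of times. This is impossible for a cycle that bounds.

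Every end is accessible from $\Sigma\sm T$. Indeed, either the end lies in a flare surface disjoint from $T$, or we can use a parallel copy of a ray of $T$.
\end{proof}

\section{Omnipresent arcs}\label{sec:omni}

By (A2), whether a 2-ended arc is omnipresent depends only on its ends. Let $R_\Sigma$ be the invariant set of pairs joined by omnipresent arcs, so that $\Omega(\Sigma)=\vA(\Sigma,R_\Sigma)$.

\begin{defn}
A \emph{compression with source $a$} is a continuous injection $\varphi\colon E\to E$ which restricts to an embedding of $E\sm\{a\}$, and such that $\varphi(a)$ is nonplanar if $a$ is. It \emph{avoids} a set $Z$ if $Z\cap\varphi(E\sm\{a\})=\emptyset$. If $\varphi(a)=a$, we call $\varphi$ a \emph{compression at $a$}.
\end{defn}

If $b=\varphi(a)$, then $\varphi(E\sm\{a\})$ is clopen in $E\sm\{b\}$. Conversely, a homeomorphism from $E\sm\{a\}$ onto a clopen subset of $E\sm\{b\}$ is a proper map, so it extends continuously by $a\mapsto b$. Thus the next statement is Theorem \ref{thm:arcs}(1).

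\begin{prop}\label{prop:criterion}
Let $e\neq f$. Then $\{e,f\}\notin R_\Sigma$ if and only if some compression avoids $\{e,f\}$.
\end{prop}

\begin{proof}
Suppose that an arc from $e$ to $f$ is disjoint from a one-cut homeomorphic subsurface $S$. In the notation of (A3), we have $e,f\notin C$. A homeomorphism $\Sigma\to S$ induces a map $E\to C\cup\{b\}$. This map is a compression whose source is the preimage of $b$, and it avoids $\{e,f\}$.

Conversely, let $\varphi$ be a compression with source $a$ that avoids $\{e,f\}$, and put $b=\varphi(a)$. The set $K=E\sm\varphi(E\sm\{a\})$ is closed and contains $b$, $e$ and $f$. Let $\Sigma_1$ be a copy of $\Sigma$. Let $\Sigma_2$ be a surface with end space $K$, of genus zero if $K$ has no nonplanar ends, and choose an arc $\beta\subset\Sigma_2$ from $e$ to $f$.

Remove from $\Sigma_1$ an open half-plane neighbourhood of a ray converging to $a$. Do the same in $\Sigma_2$ with a ray converging to $b$, staying away from $\beta$. This does not change the homeomorphism types of the interiors. Glue the two boundary lines to obtain an orientable surface $\Sigma'$, which has the same genus as $\Sigma$.

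The end space of $\Sigma'$ is $E\sqcup K$ with $a$ and $b$ identified. The identified end is nonplanar if and only if $a$ or $b$ is, that is, if and only if $b$ is. Hence $\varphi$ and the inclusion of $K$ define a homeomorphism from the end space of $\Sigma'$ to $E$, and we may use it to identify $\Sigma'$ with $\Sigma$. The glued line is then an essential separating loop. One side of it is homeomorphic to $\Sigma$, and the other contains $\beta$.
\end{proof}

In this language, $e\in D$ if and only if $e$ is missed by an embedding $E\to E$. For $x\in\vF$ and $e\neq x$, we have $e\in D_x$ if and only if $e$ is missed by a compression at $x$.

\begin{lemma}\label{lem:basic}
Let $x\in\vF$.
\begin{enumerate}
\item The sets $D$ and $D_x\sm\{x\}$ are open, invariant and disjoint from $\vF$, and $D\subset D_x$.
\item If a clopen subset $A$ of $E$ is contained in $D_x\sm\{x\}$, then some compression at $x$ has image disjoint from a copy of $A$.
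\item No pair in $R_\Sigma$ meets $D$ or is contained in $D_x$.
\end{enumerate}
The statements that involve only $D$ also hold when $\vF$ is empty.
\end{lemma}

\begin{proof}
(1) The sets are open because images of $E$ are closed. An embedding of $E$, or a compression at $x$, maps each finite orbit injectively into itself by (E1), hence onto itself. So both sets miss $\vF$.

For invariance, postcompose with a homeomorphism of $E$, which by (E2) can be chosen to fix $x$. Finally, let $\theta\colon E\to E$ be an embedding missing $e$. By (E2), there is a homeomorphism $g$ fixing $e$ and sending $\theta(x)$ to $x$. Then $g\theta$ is a compression at $x$ missing $e$.

(2) By compactness, $A$ is a disjoint union of clopen sets $A_1,\dots,A_k$, where $A_i$ misses the image of a compression $\psi_i$ at $x$. The composition $\psi_1\cdots\psi_k$ is a compression at $x$. The set $\psi_1\cdots\psi_{i-1}(A_i)$ is a copy of $A_i$, and it lies in the image of $\psi_1\cdots\psi_{i-1}$ but outside the image of $\psi_1\cdots\psi_i$. So these $k$ sets are pairwise disjoint, and their union is the required copy.

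(3) Let $\theta\colon E\to E$ be an embedding missing $e$, and let $f\neq e$. We may regard $\theta$ as a compression with any source, and we take the source to be $\theta^{-1}(f)$ if this exists. Then $\theta$ avoids $\{e,f\}$.

Next, if $e\in D_x\sm\{x\}$, a compression at $x$ missing $e$ avoids $\{e,x\}$. If $e,f\in D_x\sm\{x\}$, then by (2) some compression avoids a pair $\{e',f'\}$ with $e'\sim e$ and $f'\sim f$. We conclude by (E2) and the invariance of $R_\Sigma$.
\end{proof}

We can now deal with all arcs that have a finite-orbit end, on any surface.

\begin{prop}\label{prop:finite-end}
Let $x\in\vF$ and $e\neq x$. Then $\{x,e\}\in R_\Sigma$ if and only if $e\notin D_x$.
\end{prop}

\begin{proof}
One direction is Lemma \ref{lem:basic}(3). For the other, let $\varphi$ be a compression with source $a$ avoiding $\{x,e\}$, and let $O$ be the orbit of $x$. Then $\varphi$ injects $O\sm\{a\}$ into $O\sm\{x\}$, so $a\in O$. After precomposing with a homeomorphism, we may assume $a=x$.

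If $\varphi(x)=x$, then $e\in D_x$. Otherwise $x\notin\varphi(E)$, and we choose a clopen neighbourhood $V$ of $x$ disjoint from $\varphi(E)\cup\{e\}$. The map equal to the identity on $V$ and to $\varphi$ on $E\sm V$ is an embedding missing $e$. So $e\in D\subset D_x$.
\end{proof}

In particular, every pair of finite-orbit ends belongs to $R_\Sigma$, which recovers \cite[Proposition 4.6]{FGM}.

\section{Anchored surfaces}\label{sec:anchored}

A finite open cover of $E$ can be shrunk to a partition into clopen sets. So $\chi(R)$ is also the least number of open sets, none containing a pair in $R$, that cover $E$. By compactness, $\chi(R)<\infty$ if and only if every end has a neighbourhood containing no pair in $R$.

\subsection{A preorder on the space of ends}
The source of a compression need not be a finite-orbit end. The following relation allows us to trade it for one.

\begin{defn}
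An end $a$ \emph{frees} an end $e$ if, for every clopen neighbourhood $V$ of $a$, there is an embedding of $E\sm V$ whose image misses $e$. We write $\Fr(e)$ for the set of ends that free $e$.
\end{defn}

If a compression avoids $e$, then its source frees $e$.

\begin{lemma}\label{lem:free}
The set $\Fr(e)$ is closed and invariant, and it contains $e$. If $a\in\Fr(e)$, then $\Fr(a)\subset\Fr(e)$. If $\Fr(e)$ meets $D$, then $e\in D$.
\end{lemma}

\begin{proof}
A clopen neighbourhood of a point in the closure of $\Fr(e)$ is also a neighbourhood of a point of $\Fr(e)$, so the set is closed. Invariance follows by precomposing with homeomorphisms, and the identity shows that $e\in\Fr(e)$.

Let $a\in\Fr(e)$, and let $\theta$ be an embedding of a clopen set $B$ that misses $a$. Then $E\sm\theta(B)$ is a clopen neighbourhood of $a$, so some embedding of $\theta(B)$ misses $e$. Composing, we get an embedding of $B$ that misses $e$. The last two claims follow by taking for $B$ the complement of a clopen neighbourhood of a point of $\Fr(a)$, and then $B=E$.
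\end{proof}

\begin{lemma}\label{lem:reach}
Suppose $\chi(R_\Sigma)<\infty$. Then every end $e\notin D$ is freed by a finite-orbit end.
\end{lemma}

\begin{proof}
Consider the non-empty closed sets $M\subset\Fr(e)$ such that $\Fr(m)\subset M$ for all $m\in M$. By compactness and Zorn's lemma, there is a minimal one. By Lemma \ref{lem:free} and minimality, it satisfies $M=\Fr(m)$ for every $m\in M$. In particular $M$ is invariant, so it suffices to show that $M$ is finite.

Suppose not. As $\chi(R_\Sigma)<\infty$, there are distinct $m,m'\in M$ with $\{m,m'\}\notin R_\Sigma$. Let $\varphi$ be a compression avoiding this pair, with source $a$. Up to exchanging $m$ and $m'$, we have $m\neq\varphi(a)$. So $m$ has a clopen neighbourhood $U$ disjoint from $\varphi(E)\cup\{m'\}$.

Now $a\in\Fr(m)=M$, and hence $m\in M=\Fr(a)$. Thus there is an embedding $\theta$ of $E\sm U$ that misses $a$. Then $\varphi\theta$ is an embedding of $E\sm U$ whose image is disjoint from $U\cup\{m'\}$. Extending it by the identity on $U$, we obtain an embedding of $E$ that misses $m'$. So $m'\in D\cap\Fr(e)$, and Lemma \ref{lem:free} gives $e\in D$, a contradiction.
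\end{proof}

\begin{lemma}\label{lem:upgrade}
Suppose that $x\in\vF$ is an interior point of $D_x$. If $x$ frees an end $e\notin\vF$, then $e\in D_x$.
\end{lemma}

\begin{proof}
Let $V\subset D_x$ be a clopen neighbourhood of $x$, and let $\theta$ be an embedding of $E\sm V$ that misses $e$. Since $E\sm V$ does not contain the whole finite orbit of $x$, the image of $\theta$ misses some point of this orbit. By (E2), we may assume that it misses both $x$ and $e$.

Choose a clopen neighbourhood $V'\subset V$ of $x$ disjoint from $\theta(E\sm V)\cup\{e\}$, and put $A=V\sm V'$. By Lemma \ref{lem:basic}(2), there are a compression $\psi$ at $x$ and an embedding $\iota$ of $A$ with disjoint images. Define
\[
\varphi=\begin{cases}\psi\theta&\text{on }E\sm V,\\ \iota&\text{on }A,\\ \psi&\text{on }V'.\end{cases}
\]
The three images are pairwise disjoint, and none contains $\psi(e)$. The map $\psi\theta$ is an embedding because $\theta$ misses $x$. Hence $\varphi$ is a compression at $x$, and $\psi(e)\in D_x\sm\{x\}$. Since $\psi(e)\sim e$, also $e\in D_x$.
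\end{proof}

\subsection{Omnipresent arcs on anchored surfaces}
The following theorem contains Theorem \ref{thm:arcs}(2).

\begin{thm}\label{thm:dichotomy}
The surface $\Sigma$ is anchored if and only if $\chi(R_\Sigma)<\infty$. In this case $\vF$ is finite and $\chi(R_\Sigma)=\max\{1,|\vF|\}$. Moreover, a pair then belongs to $R_\Sigma$ if and only if it is disjoint from $D$ and is contained in no $D_x$.
\end{thm}

\begin{proof}
Suppose $\chi(R_\Sigma)<\infty$. Each $x\in\vF$ has a neighbourhood containing no pair in $R_\Sigma$, and this neighbourhood lies in $D_x$ by Proposition \ref{prop:finite-end}. By Lemmas \ref{lem:reach} and \ref{lem:upgrade}, every end outside $\vF\cup D$ lies in one of the open sets $D_x\sm\{x\}$. So $\Sigma$ is anchored.

Suppose now that $\Sigma$ is anchored. In the defining open cover, an end $x\in\vF$ belongs only to the interior of $D_x$. So $\vF$ is finite by compactness. No member of the cover contains a pair in $R_\Sigma$, and $D$ lies in the interior of each $D_x$. Hence $\chi(R_\Sigma)\leq\max\{1,|\vF|\}$. Equality holds because all pairs in $\vF$ belong to $R_\Sigma$.

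One direction of the last claim is Lemma \ref{lem:basic}(3). For the other, let $\{e,f\}\notin R_\Sigma$ with $e,f\notin D$. If one of the two ends is in $\vF$, apply Proposition \ref{prop:finite-end}. Otherwise, let $a$ be the source of a compression avoiding $\{e,f\}$. Then $a$ frees $e$ and $f$, so $a\notin D$ by Lemma \ref{lem:free}. By Lemma \ref{lem:reach}, some $x\in\vF$ frees $a$, and therefore frees both $e$ and $f$. Lemma \ref{lem:upgrade} gives $e,f\in D_x$.
\end{proof}

\subsection{Stable maximal ends}
An end is \emph{stable} if it has a clopen neighbourhood $V$ such that each of its neighbourhoods contains a clopen neighbourhood homeomorphic to $V$. An end is \emph{maximal} if it lies in a minimal non-empty closed invariant set. This agrees with the definition in \cite{MR}, by \cite[Remark 5.9]{FGM}.

We use the following shifting argument, which appears in the proof of \cite[Lemma 5.15]{FGM}; see also \cite[Section 4]{MR}.

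\begin{lemma}\label{lem:shift}
Suppose that a clopen neighbourhood of $e$ has pairwise disjoint copies $U_1,U_2,\dots$ converging to a point of $E$. Then $e\in D$.
\end{lemma}

\begin{proof}
Map each $U_n$ homeomorphically to $U_{n+1}$ and fix all other ends. Since the $U_n$ converge to a point, this is continuous, so it is a homeomorphism $E\to E\sm U_1$. Thus $U_1\subset D$, and $e\in D$ by invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}(3)]
Let $e\notin\vF$. The accumulation points of the orbit of $e$ form a non-empty closed invariant set, which contains a maximal end $m$. Let $V$ be a neighbourhood of $m$ as in the definition of stability. Then $V$ contains two disjoint copies of some clopen neighbourhood $U$ of $e$.

Every neighbourhood of $m$ contains a copy of $V$, and hence a copy of $U$ that misses $m$. Inductively, we find pairwise disjoint copies of $U$ converging to $m$. So $D=E\sm\vF$ by Lemma \ref{lem:shift}.

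By Lemma \ref{lem:basic}(3) and Proposition \ref{prop:finite-end}, $R_\Sigma$ is the set of pairs in $\vF$. Finally, a surface with stable maximal ends has finitely many finite-orbit ends \cite[Proposition 5.13]{FGM}. So $\{x\}\cup D$ is a neighbourhood of $x$ for each $x\in\vF$, and $\Sigma$ is anchored.
\end{proof}

\subsection{Two examples}
We use the building blocks of \cite[Example 5.1]{FGM}. Counting ends of each type to rule out embeddings is an idea used by Mann and Rafi in \cite{MR2}.

Let $N$ be a countable compact metrisable space whose isolated points $t_1,t_2,\dots$ carry labels from a countable set. Identify the labels with positive integers. If $t_k$ has label $n$, choose a compact set $C_k\subset[0,1/k]$ homeomorphic to $\omega^n+1$, with $0$ corresponding to $\omega^n$. Let $\Sigma_N$ be the surface with end space
\[
E=(N\times\{0\})\cup\bigcup_k(\{t_k\}\times C_k)\subset N\times[0,1],
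\]
whose nonplanar ends are the points of $N=N\times\{0\}$.

The label of $t_k$ is determined by its Cantor--Bendixson rank in $E$, so embeddings preserve labels. Conversely, a label-preserving embedding of an open subset of $N$ into $N$ extends over the sets $C_k$. All planar ends belong to $D$, by Lemma \ref{lem:shift}.

In both examples, $N=N_x\sqcup N_y\sqcup\{w\}$, where the label of $w$ is not used elsewhere.

\begin{eg}\label{eg:bounded}
Let $N_y$ be a convergent sequence with limit $y$, in which each label $i\geq1$ occurs infinitely often. For $n\geq1$, let $Q_n$ be a convergent sequence with limit $e_n$, having exactly one term with label $i$ for each $i\geq n$. Let $N_x$ be the one-point compactification of $\bigsqcup_nQ_n$, with added point $x$.

The ends $e_n$ form one orbit, each of $x,y,w$ is alone in its orbit, and $\vF=\{x,y,w\}$. Label $i$ occurs exactly $i$ times in $N_x$.

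Let $\varphi$ be a compression at $x$. The set of points of $N_x$ that $\varphi$ sends outside $N_x$ is closed, and it contains neither $x$ nor any $e_n$. It is therefore finite. So for large $i$, the map $\varphi$ permutes the points of $N_x$ with label $i$. Hence the closed set $\varphi(E)$ contains all but finitely many terms of $Q_n$, and so it contains $e_n$.

Thus $e_n\notin D_x$ for all $n$. Since $e_n\to x$, the surface $\Sigma_N$ is not anchored. By Theorem \ref{thm:main}, $\Omega(\Sigma_N)$ has diameter at most $4$.
\end{eg}

\begin{eg}\label{eg:pairs}
Now the labels are pairs $k=(j,i)$ of positive integers, and we put $|k|=i+j$. We use two kinds of convergent sequences, which we call \emph{blocks}.
\begin{itemize}
\item For $n\in\ZZ$, the block $Z_n$ has limit $z_n$ and one term with label $k$ for each $k$ with $|k|\geq n$.
\item For $j,n\geq1$, the block $Q_{j,n}$ has limit $e_{j,n}$ and one term with label $k$ for each $k$ with first coordinate $j$ and $|k|\geq n$.
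\end{itemize}
Let $N_y$ be the one-point compactification, by $y$, of the disjoint union of the $Z_n$ with $n\leq0$. Let $N_x$ be the one-point compactification, by $x$, of the disjoint union of all other blocks.

Each label occurs finitely often in $N_x$, and each of $x,y,w$ is alone in its orbit. For fixed $j$, the ends $e_{j,n}$ form one orbit. All remaining ends are in $D$ by Lemma \ref{lem:shift}, since the blocks $Z_n$ with $n\leq 0$ are copies of each other converging to $y$. So $\vF=\{x,y,w\}$.

We first show that $e_{j,n}\in D_x$. List the points with label $k=(j,i)$ according to their blocks, in the order
\[
Q_{j,1},\ Q_{j,2},\ \dots,\ Q_{j,|k|},\ Z_{|k|},\ Z_{|k|-1},\ \dots,\ Z_0,\ Z_{-1},\ \dots
\]
Send each of these points to the next one. Send $e_{j,n}$ to $e_{j,n+1}$ and $z_n$ to $z_{n-1}$, and fix $x,y,w$. Each block is mapped into a single block, with at most one exceptional point, and each block receives points from finitely many blocks. It follows that this injection is continuous. Its image is $N\sm\bigcup_jQ_{j,1}$, which becomes open once $x$ is removed. So it extends to a compression at $x$ that misses every $e_{j,1}$.

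Thus $D_x=E\sm\{y,w\}$. All ends near $y$ or $w$, other than $y$ and $w$ themselves, are in $D$. Hence $\Sigma_N$ is anchored.

Next we show that $e_{1,1}\notin D_y$. Suppose that a compression $\varphi$ at $y$ misses $e_{1,1}$, and put $B=N\cap\varphi^{-1}(N_x)$. The sets
\[
N_x\sm B,\qquad B\sm N_x,\qquad W=N_x\sm\varphi(N)
\]
are compact and open in $N\sm\{x,y,w\}$. So each differs by a finite set from a finite union of blocks. The first two contain no $e_{j,n}$; say they involve $r$ and $r'$ blocks $Z_n$ respectively. Say $W$ involves $m$ blocks $Z_n$ and, for each $j$, $m_j$ blocks $Q_{j,n}$.

The map $\varphi$ is a label-preserving bijection $B\to N_x\sm W$. Counting the points with label $(j,i)$ for large $i$ gives
\[
r-r'=m+m_j\qquad\text{for every }j.
\]
This is impossible, because $m_1\geq1$ while $m_j=0$ for large $j$.

By Proposition \ref{prop:finite-end}, the pairs $\{e_{1,1},y\}$ and $\{x,y\}$ belong to $R_{\Sigma_N}$, whereas $\{e_{1,1},x\}$ does not. So Theorem \ref{thm:main}(2) applies to a graph containing arcs with an end of infinite orbit.
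\end{eg}

\section{Graphs of arcs with prescribed ends}\label{sec:graphs}

Let $R$ be a non-empty set of pairs of distinct ends. We call the vertices of $\vA(\Sigma,R)$ \emph{$R$-arcs} and write $d$ for the graph distance. By Lemma \ref{lem:tree}, two $R$-arcs contained in a common tree are at distance at most $2$. The condition for connectivity will be:
\begin{equation}\tag{$*$}\label{star}
\text{every end that belongs to all pairs in $R$ is a puncture.}
\end{equation}

\subsection{Unicorns}
Fix $\{p,q\}\in R$. A \emph{$pq$-arc} is a geodesic arc oriented from $p$ to $q$. By Lemma \ref{lem:tree}, every $R$-arc is within distance $1$ of a $pq$-arc.

Let $\alpha$ and $\beta$ be distinct $pq$-arcs. A \emph{unicorn} of $(\alpha,\beta)$ is an arc $a\cup b$, where $a$ is an initial ray of $\alpha$, $b$ is a terminal ray of $\beta$, and $a\cap b$ consists only of their common endpoint, called the \emph{corner}. Unicorns join $p$ to $q$, so they are $R$-arcs. Let $\vU(\alpha,\beta)$ consist of $\alpha$, $\beta$ and these unicorns, and put $\vU(\alpha,\alpha)=\{\alpha\}$.

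The next proof follows \cite{HPW} and \cite[Section 6.2]{FGM}.

\begin{lemma}\label{lem:chain}
Assume \eqref{star}. Any two elements of $\vU(\alpha,\beta)$ are joined by a finite sequence in $\vU(\alpha,\beta)$ whose consecutive terms are at distance at most $2$. In particular, $\vA(\Sigma,R)$ is connected.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $\beta$ are distinct and intersect. Take a terminal ray of $\beta$ that meets $\alpha$. The first point of $\alpha$ on this ray is the corner of a unicorn. So unicorns exist, and by symmetry it suffices to join a unicorn $x_0=a_0\cup b_0$ to $\beta$.

Given $x_k=a_k\cup b_k$, follow $\beta$ from the corner towards $p$. If we never meet $a_k$ again, then $x_k$ can be pushed off $\beta$, and we are done. Otherwise, the first point of $a_k$ that we meet is the corner of a unicorn $x_{k+1}$ with $a_{k+1}\subsetneq a_k$. The arcs $x_k$ and $x_{k+1}$ share only the rays $a_{k+1}$ and $b_k$. Pushing these two rays to the appropriate sides makes the arcs disjoint.

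Suppose that the process does not stop. Since $\alpha\cap\beta$ is closed and discrete, the corners converge to $p$ along $\alpha$. So $p$ is not a puncture, and by \eqref{star} some pair in $R$ does not contain $p$. Join this pair by an arc $\eta$ disjoint from $\beta$. For large $k$ the ray $a_k$ lies in a flare surface around $p$ that misses $\eta$. Then $\eta$ is disjoint from $x_k$, and $d(x_k,\beta)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(1), assuming \eqref{star}]
Since $\chi(R)=\infty$, there is an end $w$ all of whose neighbourhoods contain a pair in $R$. It is not a puncture, so some pair $\{u,v\}\in R$ does not contain $w$. Given two $R$-arcs, choose for each of them a disjoint arc from $u$ to $v$. A small flare surface around $w$ misses these two new arcs and contains an $R$-arc. This gives a path of length at most $4$.
\end{proof}

\subsection{Uniform hyperbolicity}
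The chromatic number enters through the following lemma.

\begin{lemma}\label{lem:thin}
Suppose $\chi(R)\geq3$, and let $\alpha,\beta,\gamma$ be $pq$-arcs. Then every element of $\vU(\alpha,\beta)$ is within distance $4$ of $\vU(\alpha,\gamma)\cup\vU(\gamma,\beta)$.
\end{lemma}

\begin{proof}
We may assume that the three arcs are distinct and that the element is a unicorn $x=a\cup b$. A \emph{spoke} to an end $v\notin\{p,q\}$ is a ray converging to $v$ that is disjoint from $\gamma$ and meets $x$ exactly at its starting point. Let $O_a$ consist of $p$ and the ends having a spoke that starts on $a$. Let $O_b$ consist of $q$ and the ends having a spoke that starts on $b$.

These two sets cover $E$. Indeed, $\Sigma\sm\gamma$ is connected and meets $x$. So it contains a ray from a point of $x$ to any given $v\notin\{p,q\}$, and the part of this ray after its last point on $x$ is a spoke.

They are also open; we check this for $O_a$. An end $v\in O_a\sm\{p\}$ lies in a flare surface disjoint from $x\cup\gamma$. Inside this flare surface, a spoke to $v$ can be redirected to any of its other ends. For $p$ itself, use (A1) to choose a flare surface $X$ around $p$ that is disjoint from $b$ and has $X\sm\gamma$ connected. Every end $v\neq p$ of $X$ is reached by a ray in $X\sm\gamma$ starting on $a$. The part of this ray after its last point on $a$ is a spoke.

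Since $\chi(R)\geq3$, one of the two sets contains a pair $\{u,v\}\in R$. By symmetry, assume that it is $O_a$, so that $u,v\neq q$. Let $T$ be the union of $a$ with spokes starting on $a$, one to each of the ends $u,v$ that differs from $p$. If there are two spokes and they meet, keep only the part of the second after its last point on the first. Then $T$ is a tree, and it contains an $R$-arc $y$ from $u$ to $v$.

The union $T\cup b$ is a tree containing $x$ and $y$, so $d(x,y)\leq2$. If $\gamma$ misses $a$, then it misses $T$, and $d(y,\gamma)\leq1$. Otherwise, let $c$ be the terminal ray of $\gamma$ starting at its last point on $a$. Then $T\cup c$ is a tree. It contains $y$, and it contains the unicorn $z$ of $(\alpha,\gamma)$ with terminal ray $c$. Hence $d(y,z)\leq2$.
\end{proof}

We apply the following criterion of Masur--Schleimer \cite{MS} and Bowditch \cite[Proposition 3.1]{Bow}.

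\begin{lemma}[Guessing geodesics]\label{lem:guess}
Let $G$ be a connected graph and $M>0$. Suppose that each pair of vertices $x,y$ lies in a connected subgraph $L(x,y)=L(y,x)$, and that:
\begin{enumerate}
\item $L(x,y)$ has diameter at most $M$ in $G$ whenever $d(x,y)\leq1$;
\item $L(x,y)$ lies in the $M$-neighbourhood of $L(x,z)\cup L(z,y)$ for all $x,y,z$.
\end{enumerate}
Then $G$ is $\delta$-hyperbolic, with $\delta$ depending only on $M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:graphs}(3), assuming \eqref{star}]
Represent each vertex $\alpha$ by its geodesic, and choose a $pq$-arc $\hat\alpha$ that is equal to $\alpha$ or disjoint from it. Let $L(\alpha,\beta)$ be the subgraph spanned by the $1$-neighbourhood of $\vU(\hat\alpha,\hat\beta)\cup\vU(\hat\beta,\hat\alpha)$. It contains $\alpha$ and $\beta$, and it is connected by Lemma \ref{lem:chain}. Condition (2) holds with constant $5$, by Lemma \ref{lem:thin}.

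We check condition (1). If $\alpha=\beta$, then $L(\alpha,\beta)$ has diameter at most $2$. So let $\alpha$ and $\beta$ be disjoint. The arc $\beta$ cuts the connected surface $\Sigma\sm\alpha$ into at most two components. Every end is accessible from one of them, and the ends of $\beta$ are accessible from both. Hence there is an arc from $p$ to $q$, disjoint from $\alpha$, such that either it is disjoint from $\beta$, or it crosses $\beta$ once and neither $p$ nor $q$ is an end of $\beta$. Let $\mu$ be its geodesic representative. It has the same properties, except that it may coincide with $\alpha$ or $\beta$.

No element of $\vU(\hat\alpha,\mu)\cup\vU(\mu,\hat\alpha)$ crosses $\alpha$, and each of them can be pushed off $\alpha$. Now take an element of $\vU(\mu,\hat\beta)\cup\vU(\hat\beta,\mu)$. Either it can be pushed off $\beta$, or it meets $\beta$ exactly once and its union with $\beta$ is a tree. So all these arcs are within distance $3$ of $\alpha$.

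By Lemma \ref{lem:thin}, applied with $\gamma=\mu$, the subgraph $L(\alpha,\beta)$ lies within distance $3+4+1$ of $\alpha$. Thus Lemma \ref{lem:guess} applies with $M=16$.
\end{proof}

\subsection{Infinite diameter and disconnectedness}
Our lower bounds come from the subsurface projections of Masur and Minsky \cite{MM1,MM2}. Let $Y\subset\Sigma$ be a compact connected $\pi_1$-injective subsurface which is an annulus with essential core or supports pseudo-Anosov maps. An arc or curve \emph{cuts} $Y$ if it cannot be homotoped off $Y$. It then has a projection to the annular arc graph, respectively the arc and curve graph, of $Y$. Write $d_Y(\alpha,\beta)$ for the diameter of the union of two projections. We use two standard facts.
\begin{enumerate}
\item[(P1)] There is a universal constant $c$ such that $d_Y(\alpha,\beta)\leq c(k+1)$ whenever $\alpha$ and $\beta$ are joined by a path of length $k$ whose vertices all cut $Y$.
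\item[(P2)] The Dehn twist about the core of $Y$, respectively any pseudo-Anosov map of $Y$, acts on the graph of $Y$ with positive translation length.
\end{enumerate}
Mapping classes supported in $Y$ act trivially on $E$, so they act on $\vA(\Sigma,R)$. If every $R$-arc cuts $Y$, then the maps in (P2) have positive translation length on $\vA(\Sigma,R)$, by (P1).

\begin{lemma}\label{lem:disconnected}
If \eqref{star} fails, then $\vA(\Sigma,R)$ is disconnected.
\end{lemma}

\begin{proof}
Let $x$ be an end that is not a puncture and belongs to every pair in $R$. Choose nested flare surfaces shrinking to $x$ whose boundary curves $\gamma_1,\gamma_2,\dots$ are disjoint, essential and pairwise non-isotopic. Write $d_n$ for the projection distance in an annulus around $\gamma_n$. Every $R$-arc cuts this annulus for all large $n$. So by (P1), if $\alpha$ and $\beta$ are in the same component of the graph, then $d_n(\alpha,\beta)$ stays bounded as $n\to\infty$.

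Fix an $R$-arc $\alpha$. For each large $n$, choose a curve $c_n$ that crosses $\gamma_n$ essentially and misses all the other $\gamma_m$. By (P2), there is a power $T_n$ of the Dehn twist about $\gamma_n$ with
\[
d_n(c_n,T_nc_n)\geq n+2d_n(\alpha,c_n).
\]
The infinite product $T=\prod_nT_n$ is a homeomorphism that fixes every end. It preserves $d_n$ and satisfies $Tc_n=T_nc_n$. Therefore $d_n(\alpha,T\alpha)\geq n$ for all large $n$, and the $R$-arcs $\alpha$ and $T\alpha$ lie in different components.
\end{proof}

Lemmas \ref{lem:chain} and \ref{lem:disconnected} prove the connectivity statement of Theorem \ref{thm:graphs}.

\begin{proof}[Proof of Theorem \ref{thm:graphs}(2)]
Fix a finite partition of $E$ into clopen sets containing no pair in $R$. Choose a compact connected $\pi_1$-injective subsurface $Y$ that supports pseudo-Anosov maps, and so large that the ends of each complementary component lie in a single set of the partition. The two ends of an $R$-arc lie in different complementary components, so every $R$-arc cuts $Y$. A pseudo-Anosov map of $Y$, extended by the identity, is as required.
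\end{proof}

\subsection{Two colours}
Here the obstruction to hyperbolicity is a pair of disjoint subsurfaces cut by every vertex, as in \cite{MS,BV,Kop}. The ray-like case follows Bavard's comparison of rays and loops \cite{Bav}.

\begin{proof}[Proof of Theorem \ref{thm:graphs}(4)]
Suppose first that $R$ is not ray-like. Write $E=A\sqcup B$ with $A$ and $B$ clopen, so that every pair in $R$ has one end in each. We claim that some essential curve $\gamma$ separates the two ends of every pair in $R$.

A curve separating $A$ from $B$ works unless one of these sets, say $A$, is a single puncture $p$. In that case, if $\Sigma$ has positive genus, take a curve enclosing $p$ and one handle. If $\Sigma$ is planar, then $B$ is infinite. Since $R$ is not ray-like, $B$ contains a non-empty clopen set $B'$ that meets no pair in $R$. After shrinking $B'$, we may assume $|B\sm B'|\geq2$. A curve separating $A\cup B'$ from $B\sm B'$ then works.

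One side of $\gamma$ has infinite type. In it, choose a compact connected $\pi_1$-injective subsurface $Y$ that supports pseudo-Anosov maps and has $\gamma$ as a boundary component. Every $R$-arc cuts both $Y$ and an annulus around $\gamma$.

Let $g$ be the Dehn twist about $\gamma$, and let $h$ be a pseudo-Anosov map of $Y$ extended by the identity. These commute, and $g$ does not change projections to $Y$. Fix an $R$-arc $\alpha$. By (P1) and (P2), there are constants $\varepsilon,C>0$ such that, for all $m,n\in\ZZ$,
\[
d(\alpha,g^mh^n\alpha)\geq\varepsilon|n|-C
\]
and
\[
d(\alpha,g^mh^n\alpha)\geq d(\alpha,g^m\alpha)-d(\alpha,h^n\alpha)\geq\varepsilon|m|-C|n|-C.
\]
Together these give a lower bound that is linear in $|m|+|n|$. So $(m,n)\mapsto g^mh^n\alpha$ is a quasi-isometric embedding of $\ZZ^2$.

Now suppose that $R$ is ray-like, with $p$ and $L$ as in the definition. The graph $\Lambda$ of essential loops based at $p$ is connected and hyperbolic \cite[Theorem 1.1]{AFP}. We compare it with $\vA(\Sigma,R)$, using geodesic representatives. Recall that the \emph{lasso} around a flare surface $X$, along a ray from $p$ to $\partial X$, is the loop that bounds a thin neighbourhood of their union. We make four observations.
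\begin{itemize}
\item Two equal or disjoint $R$-arcs miss a common essential loop. Take a lasso, in their complement, around a small flare surface that meets neither of them.
\item Two equal or disjoint loops miss a common $R$-arc. Some complementary component contains an end in $L$, and $p$ is accessible from every component.
\item Two $R$-arcs that miss a common loop are at distance at most $2$. Both sides of the loop contain an end in $L$, by density. So either the two arcs are on different sides, or both miss an $R$-arc on the other side.
\item Two loops that miss a common $R$-arc $\alpha$ are at distance at most $2$ in $\Lambda$. Both miss the lasso along $\alpha$ around a small flare surface at the other end of $\alpha$, chosen as in (A1).
\end{itemize}
Assign to each vertex of either graph a disjoint vertex of the other. By these observations, the two resulting maps are Lipschitz and are coarse inverses. So $\vA(\Sigma,R)$ is quasi-isometric to $\Lambda$.
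\end{proof}

This completes the proof of Theorem \ref{thm:graphs}.

\subsection{The omnipresent arc graph and other invariant graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:graphs} to $R=R_\Sigma$. If $|\vF|\geq3$, then $R_\Sigma$ contains the three pairs formed by three finite-orbit ends. So \eqref{star} holds and $\chi(R_\Sigma)\geq3$, which gives (1).

If $\Sigma$ is not anchored, then $\chi(R_\Sigma)=\infty$ by Theorem \ref{thm:dichotomy}. In particular $R_\Sigma$ is non-empty, and $\Omega(\Sigma)$ is disconnected or has diameter at most $4$.

If $\Sigma$ is anchored, then $\vF$ is finite and $\chi(R_\Sigma)=\max\{1,|\vF|\}$. For $|\vF|\leq1$, this says that $R_\Sigma$ is empty. For $|\vF|\geq3$, Theorem \ref{thm:graphs}(2) gives unbounded orbits.

For $|\vF|=2$, it remains to show that $R_\Sigma$ is not ray-like. If $\Sigma$ is planar, then $E$ is infinite, so it contains a convergent sequence of distinct punctures or a clopen Cantor set. In both cases $D\neq\emptyset$, by Lemma \ref{lem:shift}. The set $D$ is open and meets no pair in $R_\Sigma$. But the ends occurring in a ray-like relation are dense in $E$. This proves (3), and (2) follows.
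\end{proof}

Finally, we compare with the curve graphs of Durham, Fanoni and Vlamis \cite{DFV}, whose construction starts from an invariant family of at least four disjoint closed sets of ends. For 2-ended arcs, three such sets are enough, and with one exception they are necessary.

\begin{cor}\label{cor:invariant}
An infinite-type surface $\Sigma$ has an invariant set of 2-ended arcs spanning a connected hyperbolic graph of infinite diameter if and only if one of the following holds:
\begin{itemize}
\item $\Sigma$ is the plane minus a Cantor set;
\item $\MCG(\Sigma)$ permutes a finite family of at least three pairwise disjoint non-empty closed subsets of $E$.
\end{itemize}
\end{cor}

\begin{proof}
By (A2), the graphs in question are the $\vA(\Sigma,R)$ with $R$ invariant. The plane minus a Cantor set has an invariant ray-like relation. Given a family of $k\geq3$ closed sets as above, let $R$ consist of the pairs that meet two of them. Then \eqref{star} holds and $\chi(R)=k$. In both cases Theorem \ref{thm:graphs} applies.

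Conversely, let $R$ be invariant, with $\vA(\Sigma,R)$ connected, hyperbolic and unbounded. If $R$ is ray-like, then $p$ is fixed by $\MCG(\Sigma)$. So it is the only puncture, and $E\sm\{p\}$ is a Cantor set.

Otherwise $3\leq\chi(R)<\infty$. Call a \emph{core} either a single finite-orbit end or an infinite minimal closed invariant set. Cores are pairwise disjoint, and each has finitely many translates. So it suffices to find three of them.

Suppose there are at most two, and choose points $m_1,m_2$ of cores, possibly equal, so that each core contains one of them. Let $V_i$ be an open neighbourhood of $m_i$ containing no pair in $R$, and let $O_i$ be the union of the translates of $V_i$. Every non-empty closed invariant set contains a core, so $O_1\cup O_2=E$. By (E2), a pair in $R$ whose ends lie in different orbits cannot be contained in $O_i$.

Since $\chi(R)\geq3$, some pair in $R$ must therefore lie in a single orbit. By (E2), $R$ contains all pairs in this orbit. So the orbit is finite, and it must equal $\{m_1,m_2\}$. But then $O_1=E$, so $R$ consists of this one pair. This contradicts $\chi(R)\geq3$.
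\end{proof}

\end{document}
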